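\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{nntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Integrating central extensions of Lie algebras\\ via a crossed module of paths}
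\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Wockel and Zhu. If $G$ is a
simply connected locally convex Lie group, then every continuous 2-cocycle on
its Lie algebra with values in a Mackey-complete space $\fz$ integrates to an
\'etale central extension of $G$ by the Lie 2-group $[\pi_2(G)\to\fz]$. No
condition on the periods is needed.

The original proof assembles the extension from a \v{C}ech cocycle on the nerve
of $G$. We obtain it from a crossed module, by stopping the path group
construction of central extensions before the quotient is taken. The required
algebraic identities follow from Stokes' Theorem on a tetrahedron and on a
prism. Lie's Third Theorem for locally exponential Lie algebras, in the form
given by Wockel and Zhu, is a consequence.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

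\section{Introduction}

Whether a Lie algebra belongs to a Lie group is to a large extent a question
about central extensions. Let $G$ be a simply connected Lie group with Lie
algebra $\fg$, and let $\omega\colon\fg\times\fg\to\fz$ be a continuous cocycle.
Integration over spheres defines the period homomorphism
$\per_\omega\colon\pi_2(G)\to\fz$. Neeb \cite{Nee02} showed that $\omega$ comes
from a central Lie group extension of $G$ precisely when the periods form a
discrete subgroup of $\fz$. In finite dimensions $\pi_2(G)=0$, so there is
nothing to check. In infinite dimensions the condition can fail, and this
produces Banach--Lie algebras that belong to no Lie group \cite{EK64}.

One remedy is to keep the homomorphism $\per_\omega$, read as a Lie 2-group,
instead of dividing by its image. In this way Wockel \cite{Woc11} integrated
every cocycle to a 2-group that is smooth near the identity, and Wockel and Zhu
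\cite{WZ16} obtained a globally smooth \'etale Lie 2-group. Theirs is the only
proof of the global theorem known to us. It starts from a choice of a path for
each element of $G$ and of a triangle for each pair of elements. In general
these choices cannot be made smoothly. Repairing this leads to a cocycle with
five components, subject to seven equations, in the \v{C}ech hypercohomology of
the nerve of $G$. A second construction turns such a cocycle into a groupoid
with a multiplication and an associator.

The proof given here needs neither construction. We work on the group $P$ of
\emph{all} smooth paths in $G$ that start at the identity. Two paths
$\gamma,\delta$ span a canonical triangle $(s,t)\mapsto\gamma(s)\delta(t)$,
$t\le s$, and its $\omega$-area $c(\gamma,\delta)$ is a smooth $\fz$-valued
group cocycle on $P$. An element of the universal cover $N$ of the loop group
is represented by a homotopy $h$ from the constant loop to a loop $h_1$, and $h$
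has an $\omega$-area $A(h)$. We show that
\begin{equation}\label{eq:intro}
 \tau\colon N\to P\times_c\fz,\qquad [h]\mapsto\bigl(h_1,A(h)\bigr)
\end{equation}
is a crossed module. Its Lie 2-group is the required extension. It is strictly
associative and depends on no choices. An open cover of $G$ enters only
afterwards, to show that the underlying groupoid is locally trivial and
equivalent to an \'etale one. This cover need not be compatible with the
multiplication.

The ingredients of \eqref{eq:intro} are known. The path group construction goes
back to Mickelsson \cite{Mic87}, Murray \cite{Mur88} and Losev, Moore, Nekrasov
and Shatashvili \cite{LMNS98}. For general cocycles with discrete periods it is
due to Vizman \cite{Viz08} and Hekmati \cite{Hek10}. The closest source is
\cite[Sections 2 and 3]{Viz08}, which contains the cocycle $c$, the function $A$
on $N$, and the identity that makes $\tau$ multiplicative. Compatibility with
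conjugation is proved there modulo periods. When $G$ is a loop group and the
level is any real number, Wockel \cite{Woc10} forms the circle-valued analogue
of the action groupoid of \eqref{eq:intro}. He restricts it to local sections
and obtains a principal 2-bundle, and Section~\ref{sec:bundle} follows this
idea. Crossed modules of loops and paths are familiar from the string 2-group
\cite{BCSS07}, and \'etale models of path space groupoids from the integration
of Lie algebroids \cite{TZ06}.

We add two observations. First, the prism identity \eqref{eq:prism} gives
compatibility with conjugation exactly, so that the action groupoid is a
2-group for arbitrary periods. Second, the \'etale model receives a local
homomorphism from $P\times_c\fz$, which determines its Lie algebra without a
formula for its multiplication.

Section~\ref{sec:definitions} recalls the definitions that enter the theorem.
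Section~\ref{sec:construction} constructs the extension and its \'etale model.
Section~\ref{sec:lie} differentiates it and arrives at the main result of
\cite{WZ16}.

\begin{nntheorem}
Let $G$ be a simply connected Lie group, $\fg$ its Lie algebra and $\fz$ a
Mackey-complete locally convex space. For every continuous cocycle
$\omega\colon\fg\times\fg\to\fz$, the class $[\omega]$ lies in the image of
\[
 D\colon\Ext\bigl(\ul G,[\pi_2(G)\xrightarrow{\per_\omega}\fz]\bigr)
 \to\Ext(\fg,\fz)\cong H^2_c(\fg,\fz).
\]
\end{nntheorem}

As in \cite{WZ16}, a version of Lie's Third Theorem follows.

\begin{nntheorem}
Every locally exponential Lie algebra whose center is complemented and
Mackey-complete is isomorphic to the Lie algebra of an \'etale Lie 2-group.
\end{nntheorem}

We take only definitions from \cite{WZ16}, and we prove everything that we need
about $c$ and $A$. Three general facts, on mapping groups, parameter integrals
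and smooth approximation, are quoted in the appendix. The second theorem also
uses Neeb's theorem on adjoint groups, as it does in \cite{WZ16}.

\section*{Conventions}

Manifolds are Hausdorff and modeled on locally convex spaces, with no
countability assumption. Smoothness is understood as in \cite{Nee06}, and simply
connected spaces are connected. The symbols $G$, $\fg$, $\fz$ and $\omega$ keep
the meaning they have in the first theorem above. The class $[\omega]$
corresponds to the central extension $\fg\oplus_\omega\fz$ with bracket
$[(v,z),(w,z')]=([v,w],\omega(v,w))$. Since $\omega$ is a cocycle, the
left-invariant 2-form $\omega^l$ on $G$ extending it is closed.

Put $I=[0,1]$. Elements of $\pi_2(G)$ are classes of maps
$h\colon(I^2,\partial I^2)\to(G,e)$, and $\per_\omega[h]=\int_h\omega^l$ for
smooth $h$. We fix a chart $\varphi\colon U\to\fg$ of $G$ with convex image,
$\varphi(e)=0$ and $T_e\varphi=\id$.

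With the pointwise product,
\[
 P=\{\gamma\in C^\infty(I,G):\gamma(0)=e\}
 \quad\text{and}\quad
 \Omega=\{\gamma\in P:\gamma(1)=e\}
\]
are Lie groups. Their Lie algebras $P\fg$ and $\Omega\fg$ are defined in the
same way, and the constant path is again written $e$. The group $\Omega$ is
connected. We write $N\to\Omega$, $n\mapsto\bar n$, for its universal covering,
and identify the kernel with $\pi_2(G)$ (Lemma~\ref{lem:loops}). Each element of
$N$ is the class $[h]$ of a smooth path $u\mapsto h_u$ in $\Omega$ with $h_0=e$,
and $[h][k]=[hk]$.

\section{Lie 2-groups and their central extensions}\label{sec:definitions}

The following notions are those of \cite{WZ16}, where the extension theory is
taken from \cite{SP11}.

\begin{definition}
A smooth functor $J\colon X\to X'$ between Lie groupoids is a \emph{weak
equivalence} if the target map $X_0\times_{X'_0}X'_1\to X'_0$ is a surjective
submersion and $X_1\to X_0\times_{X'_0}X'_1\times_{X'_0}X_0$ is a diffeomorphism.
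Lie groupoids form a bicategory whose 1-morphisms are spans with a weak
equivalence as left leg. Weak equivalences become equivalences in it. A
\emph{Lie 2-group} is a group object in this bicategory. It is \emph{\'etale} if
the structure maps of its underlying groupoid are local diffeomorphisms.
\end{definition}

\begin{example}\label{ex:crossed}
A \emph{crossed module} is a morphism of Lie groups $\tau\colon K\to H$ together
with a smooth action of $H$ on $K$ by automorphisms, such that
\begin{equation}\label{eq:crossed}
 \tau({}^xn)=x\tau(n)x^{-1}
 \quad\text{and}\quad
 {}^{\tau(n)}m=nmn^{-1}
\end{equation}
for $x\in H$ and $n,m\in K$. It defines a Lie 2-group $[K\to H]$ (cf.\
\cite{BS76}). The objects form the group $H$. The arrows
$(n,x)\colon x\to\tau(n)x$ form the group $K\rtimes H$, with
$(n,x)(m,x')=(n\,{}^xm,xx')$. We put
\[
 \ul G=[1\to G]\quad\text{and}\quad\cZ=[\pi_2(G)\xrightarrow{\per_\omega}\fz].
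\]
In $\cZ$ the group $\pi_2(G)$ is discrete, and the action and the braiding are
trivial. More generally, $\ul M$ is the manifold $M$ with identity arrows only.
\end{example}

\begin{definition}
An \emph{extension} of $\ul G$ by $\cZ$ is a sequence of morphisms of Lie
2-groups $\cZ\xrightarrow{p}\wh G\xrightarrow{q}\ul G$ with trivial composite
that makes $\wh G$ a principal $\cZ$-2-bundle. The last condition means that $G$
is covered by open sets $V$ over which there is a $\cZ$-equivariant equivalence
$\ul V\times\cZ\to\wh G|_V$. The extension is \emph{central} if the morphism of
abstract 2-groups $\ul G\to\Aut(\cZ)$ induced by conjugation in $\wh G$ is
isomorphic to the trivial one. Central extensions, up to equivalences compatible
with $p$ and $q$, form $\Ext(\ul G,\cZ)$.
\end{definition}

\begin{definition}\label{def:D}
Let $\cE$ be an \'etale Lie 2-group with unit object $o$ and multiplication
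$\cE\times\cE\leftarrow\cK\to\cE$. Lifting pairs of objects near $(o,o)$ smoothly
to $\cK$ and applying the right leg gives a \emph{local product}
$(y,y')\mapsto y*y'$, which one normalizes by $o*o=o$. It is the multiplication
of a local Lie group, and $L(\cE)$ is the Lie algebra of this local group. The
map $D$ applies $L$ to an \'etale representative of a class in
$\Ext(\ul G,\cZ)$.
\end{definition}

So we have to produce an \'etale central extension $\cZ\to\cE\to\ul G$ whose
sequence of Lie algebras is $\fz\to\fg\oplus_\omega\fz\to\fg$. For our $\cE$ we
shall see directly that the germ of $*$ is unique and is a local group law.

\section{Geometric constructions on the path group}\label{sec:construction}

\subsection{Triangles and prisms}

Orient $\Delta=\{(s,t):0\le t\le s\le1\}$ by $ds\wedge dt$. For
$\gamma,\delta\in P$ put
\[
 \langle\gamma,\delta\rangle\colon\Delta\to G,\quad
 (s,t)\mapsto\gamma(s)\delta(t),
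 \qquad\text{and}\qquad
 c(\gamma,\delta)=\int_{\langle\gamma,\delta\rangle}\omega^l.
\]
By a \emph{homotopy of paths} we mean a smooth path $u\mapsto h_u$ in $P$ for
which $h_u(1)$ does not depend on $u$. We view it as the map $I^2\to G$,
$(t,u)\mapsto h_u(t)$, and put $A(h)=\int_h\omega^l$.

\begin{lemma}\label{lem:stokes}
For $\gamma,\delta,\varepsilon\in P$ and homotopies of paths $h,k$ we have
\begin{align}
 c(\gamma,\delta)+c(\gamma\delta,\varepsilon)
  &=c(\gamma,\delta\varepsilon)+c(\delta,\varepsilon),\label{eq:cocycle}\\
 A(hk)-A(h)-A(k)&=c(h_1,k_1)-c(h_0,k_0).\label{eq:prism}
\end{align}
\end{lemma}

\begin{proof}
Map the tetrahedron $0\le u\le t\le s\le1$ to $G$ by
$\gamma(s)\delta(t)\varepsilon(u)$. The faces $s=1$, $s=t$, $t=u$ and $u=0$ give
the oriented boundary
\[
 \gamma(1)\cdot\langle\delta,\varepsilon\rangle
 -\langle\gamma\delta,\varepsilon\rangle
 +\langle\gamma,\delta\varepsilon\rangle
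 -\langle\gamma,\delta\rangle.
\]
Map the prism $\Delta\times I$ to $G$ by $(s,t,u)\mapsto h_u(s)k_u(t)$, and let
$g$ be the common endpoint of the paths $h_u$. The faces $t=0$, $s=1$, $s=t$,
$u=1$ and $u=0$ give the oriented boundary
\[
 h+g\cdot k-hk+\langle h_1,k_1\rangle-\langle h_0,k_0\rangle.
\]
By Stokes' Theorem the closed form $\omega^l$ integrates to zero over both
boundaries. By left invariance the factors $\gamma(1)$ and $g$ can be dropped.
\end{proof}

\begin{lemma}[cf.\ {\cite[Proposition 1]{Viz08}}]\label{lem:H}
The product $(\gamma,z)(\delta,z')=(\gamma\delta,z+z'+c(\gamma,\delta))$ makes
$H:=P\times\fz$ a Lie group in which $\{e\}\times\fz$ is central. Its Lie algebra
is $P\fg\times\fz$ with the bracket
\begin{equation}\label{eq:bracket}
 [(\xi,z),(\eta,z')]=\bigl([\xi,\eta],\omega(\xi(1),\eta(1))\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Translating the partial derivatives of $\langle\gamma,\delta\rangle$ to the
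identity gives
\begin{equation}\label{eq:c}
 c(\gamma,\delta)=\int_0^1\!\!\int_0^s
 \omega\Bigl(\Ad(\delta(t))^{-1}\bigl(\gamma(s)^{-1}\gamma'(s)\bigr),\,
 \delta(t)^{-1}\delta'(t)\Bigr)\,dt\,ds.
\end{equation}
Hence $c$ is smooth, by (F1) and (F2) of the appendix, and
$c(e,\gamma)=c(\gamma,e)=0$. Together with \eqref{eq:cocycle} this proves the
first claim.

In a chart, the Lie bracket is the antisymmetrization of the mixed second
derivative of the product. So we need the mixed derivative $b(\xi,\eta)$ of
$c(\gamma_\lambda,\delta_\mu)$ at $\lambda=\mu=0$, where
$\gamma_\lambda=\varphi^{-1}\circ(\lambda\xi)$ and
$\delta_\mu=\varphi^{-1}\circ(\mu\eta)$. At $\lambda=0$ the expression
$\gamma_\lambda^{-1}\gamma_\lambda'$ vanishes and has $\lambda$-derivative
$\xi'$. The same holds for $\delta_\mu$ and $\eta'$. Thus \eqref{eq:c} gives
\[
 b(\xi,\eta)=\int_0^1\!\!\int_0^s\omega(\xi'(s),\eta'(t))\,dt\,ds
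 =\int_0^1\omega(\xi'(s),\eta(s))\,ds,
\]
and therefore
\[
 b(\xi,\eta)-b(\eta,\xi)=\int_0^1\frac{d}{ds}\,\omega(\xi(s),\eta(s))\,ds
 =\omega(\xi(1),\eta(1)).\qedhere
\]
\end{proof}

\subsection{The crossed module}

The group $P$ acts on $N$ by the automorphisms
${}^\gamma[h]=[\gamma h\gamma^{-1}]$. This action is smooth. Indeed, $P$ is
contracted by $\gamma\mapsto\gamma(u\,\cdot)$, so the map
$(\gamma,n)\mapsto\gamma\bar n\gamma^{-1}$ has a smooth lift $P\times N\to N$
that sends $P\times\{1\}$ to $1$. By path lifting, this lift is our action. We
let $H$ act on $N$ through the projection $H\to P$.

\begin{proposition}\label{prop:crossed}
The map $\tau\colon N\to H$, $[h]\mapsto(h_1,A(h))$, is well defined and is a
crossed module. For $a\in\pi_2(G)$ and $\xi\in\Omega\fg$ it satisfies
\begin{equation}\label{eq:tau}
 \tau(a)=(e,\per_\omega(a))\quad\text{and}\quad L(\tau)\xi=(\xi,0).
\end{equation}
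\end{proposition}

\begin{proof}
Suppose that $[h]=[k]$. After a reparametrization in $u$, which does not change
$A$, the paths $h$ and $k$ are smoothly homotopic in $\Omega$ with fixed
endpoints (Lemma~\ref{lem:loops}). The homotopy is a smooth cube in $G$ with $h$
and $k$ as opposite faces. Each of the other four faces depends on at most one
variable, so $A(h)=A(k)$ by Stokes' Theorem. Thus $\tau$ is well defined. The
first formula in \eqref{eq:tau} is the definition of $\per_\omega$.

Equation \eqref{eq:prism} with $h_0=k_0=e$ says that $\tau$ is a homomorphism.
It therefore suffices to check smoothness near $1$. A neighborhood of $1$ in $N$
is parametrized by $\xi\mapsto[h^\xi]$, where $\xi\in\Omega\fg$ takes values in
$\varphi(U)$ and $h^\xi_u=\varphi^{-1}\circ(u\xi)$. With
$\beta=(\varphi^{-1})^*\omega^l$ we have
\[
 A(h^\xi)=\int_0^1\!\!\int_0^1\beta_{u\xi(t)}\bigl(u\xi'(t),\xi(t)\bigr)\,dt\,du.
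\]
This is smooth in $\xi$ by (F2), and it vanishes to second order along each line
through $0$. So $\tau$ is smooth and $L(\tau)\xi=(\xi,0)$.

Now let $x=(\gamma,z)\in H$, $[h]\in N$ and $k=\gamma h\gamma^{-1}$. Regard
$\gamma$ as a constant homotopy of paths, so that $A(\gamma)=0$. Applying
\eqref{eq:prism} to both sides of $k\gamma=\gamma h$ yields
\[
 A(k)+c(k_1,\gamma)=A(h)+c(\gamma,h_1).
\]
This says $\tau([k])\,x=x\,\tau([h])$, which is the first identity in
\eqref{eq:crossed}. The two sides of the second identity are continuous lifts of
the same map $N\times N\to\Omega$. They agree at $(1,1)$, hence everywhere.
\end{proof}

Put $\wh G=[N\xrightarrow{\tau}H]$. By \eqref{eq:tau} there are smooth functors
\[
 \cZ\xrightarrow{p}\wh G\xrightarrow{q}\ul G,
\]
given on objects by $p(z)=(e,z)$ and $q(\gamma,z)=\gamma(1)$, where $p$ sends
the arrow $(a,z)$ to $(a,(e,z))$. Both preserve products strictly, and
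$q\circ p$ is trivial.

\subsection{The \'etale model and the bundle structure}\label{sec:bundle}

The formula $\sigma(g)(t)=\varphi^{-1}(t\varphi(g))$ defines a smooth section
$\sigma\colon U\to P$ of the endpoint homomorphism. As $G$ is connected, this
homomorphism is onto. For each $i\in G$ choose a path $\gamma_i\in P$ ending at
$i$, with $\gamma_e=e$. Then $\sigma_i(g)=\gamma_i\,\sigma(i^{-1}g)$ is a smooth
section over $U_i=iU$. Put $Y_i=U_i\times\fz$ and $Y=\coprod_{i\in G}Y_i$, and
define
\begin{align*}
 j&\colon Y\to H, & j(g,z)&=(\sigma_i(g),z)\quad\text{for }(g,z)\in Y_i,\\
 \Psi&\colon N\times Y\to H, & \Psi(n,y)&=\tau(n)j(y).
\end{align*}

\begin{lemma}\label{lem:psi}
The map $\Psi$ is a local diffeomorphism, and $\Psi(N\times Y_i)=q^{-1}(U_i)$.
\end{lemma}

\begin{proof}
The map $(\alpha,g,z)\mapsto(\alpha\sigma_i(g),z)$ is a diffeomorphism
$\Omega\times Y_i\to q^{-1}(U_i)$, since one recovers $g=\gamma(1)$ and
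$\alpha=\gamma\sigma_i(g)^{-1}$ from $\gamma=\alpha\sigma_i(g)$. On
$N\times Y_i$ we have
\[
 \Psi(n,g,z)=\bigl(\bar n\sigma_i(g),\,z+f(n,g)\bigr)
\]
with a smooth function $f$. So $\Psi$ is the composite of the diffeomorphism
$(n,g,z)\mapsto(n,g,z+f(n,g))$, the covering $N\times Y_i\to\Omega\times Y_i$
and the diffeomorphism above.
\end{proof}

Let $\cE$ be the pull-back of the groupoid $\wh G$ along $j$. Its objects are
the points of $Y$, and its arrows are the triples in
\[
 \cE_1=\{(n,y,y')\in N\times Y\times Y:\Psi(n,y)=j(y')\}.
\]
Such a triple goes from $y$ to $y'$, and composition is multiplication in $N$.
Let $J\colon\cE\to\wh G$ be the functor given by $j$ on objects and by
$(n,y,y')\mapsto(n,j(y))$ on arrows.

\begin{proposition}\label{prop:etale}
The groupoid $\cE$ is an \'etale Lie groupoid, and $J$ is a weak equivalence.
\end{proposition}

\begin{proof}
The target map $\cE_1\to Y$ is the pull-back of the surjective local
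diffeomorphism $\Psi$ along $j$. So $\cE_1$ is a manifold, the target map is a
surjective local diffeomorphism, and a map into $\cE_1$ is smooth exactly when
its three components are. In particular all structure maps are smooth. Inversion
is then a diffeomorphism, so the source map is a local diffeomorphism as well.
The same follows for the unit map and for composition.

The description of smooth maps into $\cE_1$ also shows that $\cE_1$ is the
pull-back $Y\times_H(N\times H)\times_HY$. This is the second condition for a
weak equivalence. The map in the first condition is $\Psi$.
\end{proof}

\begin{proposition}\label{prop:extension}
The sequence $\cZ\xrightarrow{p}\wh G\xrightarrow{q}\ul G$ is a central
extension.
\end{proposition}

\begin{proof}
The connected group $H$ preserves the discrete subgroup $\pi_2(G)$ of $N$, so it
fixes this subgroup pointwise. By \eqref{eq:crossed}, $\pi_2(G)$ is then central
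in $N$. The elements $(e,z)$ are central in $H$ and act trivially on $N$. Hence
$p$ takes values in the centers of $H$ and of $N\rtimes H$. Conjugation by any
object or arrow of $\wh G$ is therefore the identity on $\cZ$, and the induced
morphism $\ul G\to\Aut(\cZ)$ is trivial.

For local triviality, consider an arrow $(n,(g,z),(g',z'))$ of $\cE$ with both
ends in $Y_i$. Then $\bar n\sigma_i(g)=\sigma_i(g')$. Evaluation at $1$ gives
$g=g'$, and so $\bar n=e$. Thus $n\in\pi_2(G)$, and \eqref{eq:tau} turns the
remaining condition into $z'=z+\per_\omega(n)$. This identifies the full
subgroupoid of $\cE$ on $Y_i$ with $\ul{U_i}\times\cZ$. Since
$\Psi(N\times Y_i)=q^{-1}(U_i)$, the functor $J$ restricts to a weak equivalence
\[
 \ul{U_i}\times\cZ\to\wh G|_{U_i}
\]
over $U_i$. On objects and on arrows it is given by
$(g,\zeta)\mapsto(\sigma_i(g),0)\cdot p(\zeta)$, so it is strictly
$\cZ$-equivariant.
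\end{proof}

\section{Lie's Third Theorem}\label{sec:lie}

\subsection{The Lie algebra of the \'etale model}

Group structures in a bicategory can be transported along equivalences. So $\cE$
becomes an \'etale Lie 2-group, and $J$ becomes an equivalence of Lie 2-groups.
As unit object we take $o=(e,0)\in Y_e$, for which $j(o)=1$. The functor $p$
factors as $J\circ p'$, where $p'(z)=(e,z)\in Y_e$. With $q'=q\circ J$ we obtain
an \'etale central extension
\begin{equation}\label{eq:etale}
 \cZ\xrightarrow{p'}\cE\xrightarrow{q'}\ul G,
\end{equation}
equivalent to the one in Proposition~\ref{prop:extension}.

\begin{proposition}\label{prop:derive}
The sequence of Lie algebras of \eqref{eq:etale} is
$\fz\to\fg\oplus_\omega\fz\to\fg$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:psi}, $\Psi$ has a smooth local inverse $(\nu,r)$, defined
near $1\in H$ and sending $1$ to $(1,o)$. For $x\in H$, $n\in N$ and $y\in Y$
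near the respective base points, we thus have
\begin{equation}\label{eq:r}
 x=\tau(\nu(x))\,j(r(x)),\qquad r(j(y))=y,\qquad r(\tau(n)x)=r(x).
\end{equation}

The multiplication of $\cE$ is the span whose middle groupoid is the weak
pull-back of $J$ along $\cE\times\cE\to\wh G\times\wh G\to\wh G$. The objects of
this groupoid are the tuples $(y,y',n,y'')$ with
\[
 \Psi(n,y'')=j(y)j(y').
\]
A local product is therefore the component $y''$ of a solution $(n,y'')$ that
depends smoothly on $(y,y')$ and has $y''=o$ at $(o,o)$. Applying $(\nu,r)$ to
the right-hand side gives one solution, with
\[
 y*y'=r\bigl(j(y)j(y')\bigr).
\]
For any other solution, the value $a$ of $n$ at $(o,o)$ satisfies $\tau(a)=1$.
Then $(a^{-1}n,y'')$ is a solution with values near $(1,o)$, so again
$y''=y*y'$ near $(o,o)$.

Write $x,x'\in H$ near $1$ as $x=\tau(n)j(y)$ and $x'=\tau(m)j(y')$, according
to \eqref{eq:r}. By \eqref{eq:crossed} we have
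$xx'=\tau\bigl(n\cdot{}^{j(y)}m\bigr)j(y)j(y')$, and so
\[
 r(xx')=r(x)*r(x').
\]
Since $r$ has the right inverse $j$, the product $*$ inherits associativity, the
unit $o$ and smooth inverses from $H$. Thus $r$ is a morphism of local Lie
groups, and its differential
\[
 L(r)\colon P\fg\times\fz\to L(\cE)=T_oY=\fg\times\fz
\]
preserves brackets.

By \eqref{eq:tau} and the definition of $\sigma$, the differential of $\Psi$ at
$(1,o)$ sends $(\eta,v,z)\in\Omega\fg\times\fg\times\fz$ to $(\xi,z)$, where
$\xi(t)=\eta(t)+tv$. Hence $L(r)(\xi,z)=(\xi(1),z)$. This map is onto, so
\eqref{eq:bracket} shows that the bracket of $L(\cE)$ is
\[
 [(v,z),(w,z')]=([v,w],\omega(v,w)).
\]
Finally, $p'(z)=(e,z)$ and $q'(g,z)=g$ differentiate to the inclusion of $\fz$
and the projection to $\fg$.
\end{proof}

By Definition~\ref{def:D}, this proves the main theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a simply connected Lie group, $\fg$ its Lie algebra and $\fz$ a
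Mackey-complete locally convex space. For every continuous cocycle
$\omega\colon\fg\times\fg\to\fz$, the map
\[
 D\colon\Ext\bigl(\ul G,[\pi_2(G)\xrightarrow{\per_\omega}\fz]\bigr)
 \to H^2_c(\fg,\fz)
\]
sends the class of $\wh G=[N\xrightarrow{\tau}H]$ to $[\omega]$.\qed
\end{theorem}

\subsection{Locally exponential Lie algebras}

The deduction of Lie's Third Theorem is the same as in \cite{WZ16}. For locally
exponential Lie algebras, which include all Banach--Lie algebras, we refer to
\cite[Section IV]{Nee06}. We use only the following property of them
\cite[Theorem IV.3.8]{Nee06}: if $\fk$ is locally exponential with center $\fz$,
then $\fk/\fz$ is the Lie algebra of a Lie group, the adjoint group of $\fk$.

\begin{theorem}
Let $\fk$ be a locally convex, locally exponential Lie algebra whose center
$\fz$ is complemented and Mackey-complete. Then $\fk\cong L(\cE)$ for an \'etale
Lie 2-group $\cE$.
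\end{theorem}

\begin{proof}
Let $G$ be the universal cover of the identity component of the adjoint group,
so that $\fg=\fk/\fz$. As $\fz$ is complemented, there is a continuous linear
section $\kappa\colon\fg\to\fk$. Then
$\omega(v,w)=[\kappa v,\kappa w]-\kappa[v,w]$ is a continuous $\fz$-valued
cocycle, and $(v,z)\mapsto\kappa v+z$ is an isomorphism
$\fg\oplus_\omega\fz\to\fk$ of topological Lie algebras. Now apply
Proposition~\ref{prop:derive}.
\end{proof}

\section{An interpretation in terms of covers and quotients}

Forgetting the $\fz$-coordinate maps $\wh G$ to $[N\to P]$. This is the 2-group
$\Pi_2^\infty(G)$ that serves as a 2-connected cover of $G$ in
\cite[Section 5]{WZ16}. Wockel and Zhu remark there that their construction
behaves as though the cocycle had been integrated on such a cover. The proof
above does this literally: $c$ integrates $\omega$ on the objects of the cover,
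and \eqref{eq:prism} extends the result to the arrows.

In the other direction, the isomorphism classes of objects of $\wh G$ form the
group $H/\tau(N)$. If the periods are discrete, this is the Lie group extension
of $G$ by $\fz/\per_\omega(\pi_2(G))$ constructed in \cite{Viz08,Hek10}.
Discreteness is needed only to give this quotient a manifold structure modeled
on $\fg\times\fz$.

\appendix

\section{Appendix: Calculus on path groups}

We use the following general facts, in which $M$ is a locally convex manifold.

\begin{itemize}
\item[(F1)] The group $C^\infty(I,G)$ is a Lie group with Lie algebra
$C^\infty(I,\fg)$, and $\gamma\mapsto\varphi\circ\gamma$ is a chart on
$C^\infty(I,U)$. A map $M\to C^\infty(I,G)$ is smooth if and only if the
corresponding map $M\times I\to G$ is smooth \cite{Woc06,AS15}. In this chart
$P$ and $\Omega$ correspond to closed subspaces, so the same statements hold for
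them.

\item[(F2)] If $F\colon M\times I^2\to\fz$ is smooth and $\fz$ is
Mackey-complete, then $m\mapsto\int_{I^2}F(m,\cdot)$ exists, is smooth, and may
be differentiated under the integral sign (\cite[Theorem 2.14]{KM97},
\cite{GN26}). Integrals over $\Delta$ reduce to this case by the substitution
$(s,t)\mapsto(s,st)$. Stokes' Theorem for $\fz$-valued forms on a polyhedron
follows from the scalar case by applying continuous linear functionals.

\item[(F3)] A continuous map $I^d\to M$ that is smooth on a neighborhood of
$\partial I^d$ is homotopic, relative to $\partial I^d$, to a smooth map. This
is a special case of the main theorem of \cite{Woc09}.
\end{itemize}

The next lemma is standard, and we include its proof for completeness. Fix a
smooth monotone map $\rho\colon I\to I$ that equals $0$ near $0$ and $1$ near
$1$.

\begin{lemma}\label{lem:loops}
\begin{itemize}
\item[a)] Every path in $\Omega$ is homotopic with fixed endpoints to a smooth
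one. If two smooth paths $h,k$ in $\Omega$ are homotopic with fixed endpoints,
then $h\circ\rho$ and $k\circ\rho$ are smoothly so.
\item[b)] The group $\Omega$ is connected, and the natural homomorphism
$\pi_1(\Omega)\to\pi_2(G)$ is bijective.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f\colon I^d\to M$ be continuous, and smooth on each boundary face. Then
$f\circ\rho^{\times d}$ is smooth near $\partial I^d$, so by (F3) it is homotopic
relative to $\partial I^d$ to a smooth map. Moreover, linear interpolation
between $\id_I$ and $\rho$ deforms $f$ into $f\circ\rho^{\times d}$. This
deformation respects the faces, and it is smooth if $f$ is.

Taking $M=\Omega$ and $d=1,2$ proves a). For b) take $M=G$ and use (F1). Since
$G$ is simply connected, each $\alpha\in\Omega$ has a continuous null-homotopy.
Smoothing it joins $e$ to $\alpha\circ\rho$, and hence to $\alpha$, within
$\Omega$. Smoothing a representative of a class in $\pi_2(G)$ gives a loop in
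$\Omega$, which proves surjectivity. If a smooth loop $h$ in $\Omega$ is trivial
in $\pi_2(G)$, then smoothing a null-homotopy $I^3\to G$ contracts
$h\circ\rho^{\times2}$, and hence $h$, within $\Omega$. This proves injectivity.
\end{proof}

\begin{thebibliography}{LMNS98}

\bibitem[AS15]{AS15}
Alzaareer, H. and Schmeding, A.
\emph{Differentiable mappings on products with different degrees of
differentiability in the two factors}.
Expo. Math. \textbf{33} (2015):184--222.

\bibitem[BCSS07]{BCSS07}
Baez, J.~C., Crans, A.~S., Stevenson, D. and Schreiber, U.
\emph{From loop groups to 2-groups}.
Homology, Homotopy Appl. \textbf{9} (2007)(2):101--135.

\bibitem[BS76]{BS76}
Brown, R. and Spencer, C.~B.
\emph{$G$-groupoids, crossed modules and the fundamental groupoid of a
topological group}.
Indag. Math. \textbf{38} (1976):296--302.

\bibitem[EK64]{EK64}
van Est, W.~T. and Korthagen, T.~J.
\emph{Non-enlargible Lie algebras}.
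Indag. Math. \textbf{26} (1964):15--31.

\bibitem[GN26]{GN26}
Gl\"ockner, H. and Neeb, K.-H.
\emph{Infinite-Dimensional Lie Groups}, 2026. arXiv:2602.12362.

\bibitem[Hek10]{Hek10}
Hekmati, P.
\emph{Integrability criterion for abelian extensions of Lie groups}.
Proc. Amer. Math. Soc. \textbf{138} (2010). arXiv:math/0611431.

\bibitem[KM97]{KM97}
Kriegl, A. and Michor, P.~W.
\emph{The Convenient Setting of Global Analysis}.
Math. Surveys Monogr., vol.~53 (Amer. Math. Soc., 1997).

\bibitem[LMNS98]{LMNS98}
Losev, A., Moore, G., Nekrasov, N. and Shatashvili, S.
\emph{Central extensions of gauge groups revisited}.
Selecta Math. (N.S.) \textbf{4} (1998):117--123.

\bibitem[Mic87]{Mic87}
Mickelsson, J.
\emph{Kac--Moody groups, topology of the Dirac determinant bundle, and
fermionization}.
Comm. Math. Phys. \textbf{110} (1987):173--183.

\bibitem[Mur88]{Mur88}
Murray, M.~K.
\emph{Another construction of the central extension of the loop group}.
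Comm. Math. Phys. \textbf{116} (1988):73--80.

\bibitem[Nee02]{Nee02}
Neeb, K.-H.
\emph{Central extensions of infinite-dimensional Lie groups}.
Ann. Inst. Fourier (Grenoble) \textbf{52} (2002):1365--1442.

\bibitem[Nee06]{Nee06}
Neeb, K.-H.
\emph{Towards a Lie theory of locally convex groups}.
Jpn. J. Math. \textbf{1} (2006):291--468.

\bibitem[SP11]{SP11}
Schommer-Pries, C.
\emph{Central extensions of smooth 2-groups and a finite-dimensional string
2-group}.
Geom. Topol. \textbf{15} (2011):609--676. arXiv:0911.2483.

\bibitem[TZ06]{TZ06}
Tseng, H.-H. and Zhu, C.
\emph{Integrating Lie algebroids via stacks}.
Compos. Math. \textbf{142} (2006):251--270.

\bibitem[Viz08]{Viz08}
Vizman, C.
\emph{The path group construction of Lie group extensions}.
J. Geom. Phys. \textbf{58} (2008):860--873. arXiv:math/0703342.

\bibitem[Woc06]{Woc06}
Wockel, C.
\emph{Smooth extensions and spaces of smooth and holomorphic mappings}.
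J. Geom. Symmetry Phys. \textbf{5} (2006):118--126.

\bibitem[Woc09]{Woc09}
Wockel, C.
\emph{A generalization of Steenrod's approximation theorem}.
Arch. Math. (Brno) \textbf{45} (2009):95--104. arXiv:math/0610252.

\bibitem[Woc10]{Woc10}
Wockel, C.
\emph{Non-integral central extensions of loop groups}.
Contemp. Math. \textbf{519} (2010):203--214. arXiv:0910.1937.

\bibitem[Woc11]{Woc11}
Wockel, C.
\emph{Categorified central extensions, \'etale Lie 2-groups and Lie's Third
Theorem for locally exponential Lie algebras}.
Adv. Math. \textbf{228} (2011):2218--2257. arXiv:0812.1673.

\bibitem[WZ16]{WZ16}
Wockel, C. and Zhu, C.
\emph{Integrating central extensions of Lie algebras via Lie 2-groups}.
J. Eur. Math. Soc. \textbf{18} (2016):1273--1320. arXiv:1204.5583.

\end{thebibliography}

\end{document}
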